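\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\mathbin{\check\otimes}}
\DeclareMathOperator{\re}{Re}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{On the Johnson--Wolfe theorem for function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 1979 theorem of Johnson and Wolfe \cite{JW} says that every operator between two real $C(K)$-spaces is a limit of norm-attaining ones. Garc\'ia, Maestre and Rodr\'iguez-Vidanes \cite{GMR} recently obtained the complex version. Dantas and del R\'io \cite{DR} strengthened it to the Bishop--Phelps--Bollob\'as property, as Acosta et al.\ \cite{ABC} had done for real scalars. These proofs multiply by arbitrary continuous functions, which is impossible in an algebra of analytic functions, and they do not give the best modulus.

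We prove the Bishop--Phelps--Bollob\'as property with the optimal modulus $\eps^2/2$ for operators from $C(K,X_1\ot\cdots\ot X_d)$ into any uniform algebra. Here $K$ is any compact Hausdorff space and $d\geq0$. Each $X_j$ may be $P(Q)$, $R(Q)$ or $A(Q)$ for an arbitrary compact set $Q\subset\C$, the algebra $A(\Omega)$ of a smoothly bounded strictly pseudoconvex domain, or a Banach space with separable dual. In particular, the theorem holds on every singly generated uniform algebra. We then show that even density fails on a doubly generated uniform algebra, with the disc algebra as range, and on a triply generated one, with $C[0,1]$ as range.

In place of phase correction, we use an algebra of operators on the domain whose invariant subspaces in the dual are all $L$-summands. Baire's theorem then transfers the scalar Bishop--Phelps--Bollob\'as theorem to operators without loss.
\end{abstract}

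\section{Auxiliary lemmas}

Scalars are complex, compact spaces are Hausdorff, and $\M(K)=C(K)^*$. If $X\subset C(K)$ is a closed subspace and $\lambda\in\M(K)$, then $[\lambda]\in X^*$ denotes the restriction of $\lambda$ to $X$. Every $\phi\in X^*$ equals $[\lambda]$ for some $\lambda$ with $\|\lambda\|=\|\phi\|$. For $E\in L(X)$ we write $\phi E=\phi\circ E$. For an operator $T:X\to C(S)$ we put $T_s(x)=Tx(s)$. The function $s\mapsto\|T_s\|$ is lower semicontinuous, and its supremum is $\|T\|$. Multiplication by $q$ is denoted by $M_q$.

Let $K$ be compact and metrizable. We call a closed subspace $X\subset C(K)$ a \emph{Toeplitz subspace} if, for all $q$ in a dense subset of $C(K)$, there is $\tau_q\in L(X)$ such that the adjoint of
$$
H_q:=M_q-\tau_q:X\longrightarrow C(K)
$$
has separable range. This holds, in particular, if the operators $H_q$ are compact. The notion is a variant of the tightness of Cole and Gamelin \cite{CG} and the strong tightness of Saccone \cite{Sac}. The first two examples below, and the operators used for them, come from that theory.

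For a compact set $Q$, let $P(Q)$ be the closure of the polynomials in $C(Q)$. If $Q\subset\C$, then $R(Q)$ is the closure of the rational functions with poles off $Q$, and $A(Q)$ consists of the continuous functions that are holomorphic in the interior of $Q$. For a bounded domain $\Omega$, the algebra $A(\Omega)$ consists of the functions in $C(\overline\Omega)$ that are holomorphic in $\Omega$.

\begin{lemma}\label{examples}
Each of the following spaces is isometric to a Toeplitz subspace:
\begin{enumerate}
\item $P(Q)$, $R(Q)$ and $A(Q)$, for every compact set $Q\subset\C$;
\item $A(\Omega)$, for every bounded strictly pseudoconvex domain $\Omega\subset\C^n$ with smooth boundary;
\item every Banach space with separable dual.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $q\in C^1(\C)$ and $g\in C(Q)$, put
$$
H_qg(z)=\frac1\pi\int_Q\frac{g(\zeta)\,\bar\partial q(\zeta)}{z-\zeta}\,dA(\zeta),\qquad \tau_qg=qg-H_qg,
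$$
where $dA$ is area measure. This is Vitushkin's localization operator. The kernel depends continuously on $z$ in $L^1(Q)$, so $H_q$ is compact on $C(Q)$. Since $\bar\partial H_qg=g\,\bar\partial q$ in the interior of $Q$, the operator $\tau_q$ preserves $A(Q)$.

Let $g$ be rational with poles off $Q$. Integrating over compact neighborhoods that decrease to $Q$, instead of over $Q$, gives functions holomorphic near $Q$ which converge to $\tau_qg$ uniformly on $Q$. By Runge's theorem, $\tau_q$ preserves $R(Q)$. Finally, $P(Q)$ is isometric to $R(\widehat Q)$, where $\widehat Q$ is the polynomial hull of $Q$.

(2) Consider the continuous $(0,1)$-forms on $\overline\Omega$ that are $\bar\partial$-closed in $\Omega$, with the supremum norm. There is a bounded linear operator $\mathcal S$ from this space into the H\"older space $C^{1/2}(\overline\Omega)$ such that $\bar\partial\mathcal Su=u$ (see \cite[Chapter~2]{HL}). For smooth $q$, put $H_qg=\mathcal S(g\,\bar\partial q)$. Then $H_q:A(\Omega)\to C(\overline\Omega)$ is compact and $qg-H_qg\in A(\Omega)$.

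(3) Embed $X$ in $C(B_{X^*},w^*)$ and take $\tau_q=0$.
\end{proof}

Let $X_0$ be a closed ideal of $C(K_0)$, possibly $C(K_0)$ itself, where $K_0$ is an arbitrary compact space. Let $d\geq0$ and let $X_j\subset C(K_j)$, $1\leq j\leq d$, be Toeplitz subspaces. We call the injective tensor product
$$
X=X_0\ot X_1\ot\cdots\ot X_d
$$
an \emph{admissible space}. It is the closed span of the elementary tensors in $C(K)$, where $K=K_0\times\cdots\times K_d$. Thus the admissible spaces are the spaces $C_0(L,X_1\ot\cdots\ot X_d)$ with $L$ locally compact. Functions on $K_j$ will be regarded as functions on $K$.

For $j\geq1$, fix a countable dense set $D_j\subset C(K_j)$ and operators $\tau_q$, $q\in D_j$, as in the definition. Let $Z_j\subset X_j^*$ be the closed span of the ranges of the operators $H_q^*$. For $j=0$, put $D_0=C(K_0)$, $\tau_q=M_q$ and $Z_0=\{0\}$. In all cases $Z_j$ is separable and
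\begin{equation}\label{hankel}
q(t)\delta_t-\delta_t\tau_q\in Z_j\qquad(q\in D_j,\ t\in K_j).
\end{equation}
An operator $E$ on $X_j$ induces an operator $E^{(j)}$ on $X$, acting in the $j$-th variable. Let $\E\subset L(X)$ be the unital algebra generated by the operators
\begin{equation}\label{generators}
\tau_q^{(j)}\quad(q\in D_j)\qquad\text{and}\qquad\big(\zeta(\cdot)\,g\big)^{(j)}\quad(\zeta\in Z_j,\ g\in X_j),\qquad 0\leq j\leq d.
\end{equation}
A closed subspace $W\subset X^*$ is \emph{invariant} if $\phi E\in W$ whenever $\phi\in W$ and $E\in\E$.

The next lemma is the key step. For a single factor it is close to the decomposition of the dual of a tight algebra in \cite{CG,Sac}.

\begin{lemma}\label{summand}
Let $X$ be admissible. Every invariant subspace $W\subset X^*$ is an $L$-summand. That is, there is a projection $P$ of $X^*$ onto $W$ such that $\|\phi\|=\|P\phi\|+\|\phi-P\phi\|$ for all $\phi\in X^*$.
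\end{lemma}

\begin{proof}
Put
$$
\B_W=\{\lambda\in\M(K):[q\lambda]\in W\text{ for all }q\in C(K)\}.
$$
This is a closed subspace. Since $C(K)$ is dense in $L^1(|\lambda|)$, it contains every $\nu\ll\lambda$ as soon as it contains $\lambda$. So $\B_W$ is a band, and each measure has a Lebesgue decomposition $\lambda=\lambda_a+\lambda_s$, with $\lambda_a\in\B_W$ and $\lambda_s$ singular to all members of $\B_W$. The decomposition is linear. Moreover, $\lambda_s=1_N\lambda$ for a Borel set $N$, and then $\nu_s=1_N\nu$ for all $\nu\ll\lambda$. We shall prove that
\begin{equation}\label{reducing}
[\lambda]\in W\quad\Longrightarrow\quad[\lambda_s]=0.
\end{equation}

Assume \eqref{reducing} for the moment. Then $[\lambda]=0$ implies $[\lambda_a]=0$, so $P[\lambda]:=[\lambda_a]$ is well defined, and it is a projection onto $W$. Choosing $\lambda$ with $[\lambda]=\phi$ and $\|\lambda\|=\|\phi\|$, we get
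$$
\|P\phi\|+\|\phi-P\phi\|\leq\|\lambda_a\|+\|\lambda_s\|=\|\phi\|,
$$
which proves the lemma.

We prove \eqref{reducing} for the tensor product of any subfamily of the $X_j$, by induction on the number of factors. With no factors, $K$ is a point, $X=\C$, and the assertion is trivial.

For the inductive step, let $K^j$ and $X^j$ be the products with the $j$-th factor omitted. Let $\pi_j$ denote the projection $K\to K^j$ and also the induced map on measures. The space
$$
W^j=\{\omega\in(X^j)^*:\zeta\otimes\omega\in W\text{ for all }\zeta\in Z_j\}
$$
is an invariant subspace of $(X^j)^*$, so \eqref{reducing} holds for it.

Let $[\lambda]\in W$. Since $[\lambda_a]\in W$, we may replace $\lambda$ by $\lambda_s$. So we assume that $\lambda$ is singular to $\B_W$, and we must show that $[\lambda]=0$.

\medskip\noindent
\textbf{Step 1.} \emph{We may assume that $\pi_j|\lambda|\in\B_{W^j}$ for every $j$.}

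Fix $j$. For $g\in X_j$ and $\zeta\in Z_j$ we have
$$
\zeta\otimes[\pi_j(g\lambda)]=[\lambda]\big(\zeta(\cdot)\,g\big)^{(j)}\in W.
$$
Hence $[\pi_j(g\lambda)]\in W^j$. Choose a Borel set $N\subset K^j$ such that $1_N\pi_j|\lambda|$ is the singular part of $\pi_j|\lambda|$ relative to $\B_{W^j}$. Since $\pi_j(g\lambda)\ll\pi_j|\lambda|$, the singular part of $\pi_j(g\lambda)$ is $1_N\pi_j(g\lambda)$. By the inductive hypothesis, it annihilates $X^j$.

As $g\in X_j$ was arbitrary, the restriction of $\lambda$ to $\pi_j^{-1}(N)$ annihilates $X$. Remove this part from $\lambda$. The functional $[\lambda]$ is unchanged, $\lambda$ is still singular to $\B_W$, and now $\pi_j|\lambda|\in\B_{W^j}$. Further removals preserve these properties, so we can treat the indices one after another.

\medskip\noindent
\textbf{Step 2.} \emph{Under this assumption, $\lambda\in\B_W$.}

Consider the closed subspace $\mathcal N=\{\nu\ll\lambda:[\nu]\in W\}$ of $\M(K)$. Let $\nu\in\mathcal N$ and $q\in D_j$, and denote the functional in \eqref{hankel} by $\zeta_t$. Write the points of $K$ as $(t,t')\in K_j\times K^j$. Then
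\begin{equation}\label{difference}
\big([q\nu]-[\nu]\tau_q^{(j)}\big)(x)=\int_K\zeta_t\big(x(\cdot,t')\big)\,d\nu(t,t')\qquad(x\in X),
\end{equation}
as one checks on elementary tensors.

The map $t\mapsto\zeta_t$ is bounded and weak-star continuous, so preimages of closed balls are closed. Its values lie in the separable space $Z_j$. Given $\gamma>0$, we can therefore split $K_j$ into countably many Borel sets $G_i$, and find a bounded sequence $(\xi_i)$ in $Z_j$, such that $\|\zeta_t-\xi_i\|\leq\gamma$ on $G_i$. The functional in \eqref{difference} is then within $\gamma\|\nu\|$ of the absolutely convergent series
$$
\sum_i\xi_i\otimes[\pi_j(1_{G_i}\nu)].
$$
By Step 1, $\pi_j(1_{G_i}\nu)\in\B_{W^j}$, so every term belongs to $W$. Letting $\gamma\to0$, and using $[\nu]\tau_q^{(j)}\in W$, we obtain $[q\nu]\in W$.

Thus $\mathcal N$ is stable under multiplication by each $D_j$. By density and the Stone--Weierstrass theorem, it is stable under multiplication by $C(K)$. Since $\lambda\in\mathcal N$, we get $\lambda\in\B_W$.

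But $\lambda$ is also singular to $\B_W$. Hence $\lambda=0$, and \eqref{reducing} follows.
\end{proof}

The following lemma takes over the role of \cite[Lemma~1.1]{GMR}, whose semicontinuity argument reappears at the end of the proof. Common continuity points of countably many semicontinuous functions are also used in \cite{ADLM}.

\begin{lemma}\label{generic}
Let $X$ be admissible, let $S$ be compact and let $T\in L(X,C(S))$. There is a dense set of points of $S$ at which all the functions $s\mapsto\|T_sE\|$, $E\in\E$, are continuous.
\end{lemma}

\begin{proof}
Let $\E_1$ be the unital algebra generated by the operators in \eqref{generators} with $j\geq1$. It is separable in norm. A bounded lower semicontinuous function on a compact space is continuous at all points of a dense $G_\delta$-set. Apply this to $s\mapsto\|T_sE\|$, with $E$ in a countable dense subset of $\E_1$, and take uniform limits. We obtain a dense set of points at which these functions are continuous for all $E\in\E_1$. Fix such a point $s_0$.

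The operators $M_q$, $q\in C(K_0)$, commute with $\E_1$. So every $E\in\E$ is a finite sum $\sum_iM_{q_i}E_i$ with $q_i\in C(K_0)$ and $E_i\in\E_1$. If $(a_k)$ is a finite partition of unity on $K_0$, then
\begin{equation}\label{additive}
\|\phi\|=\sum_k\|\phi M_{a_k}\|\qquad(\phi\in X^*),
\end{equation}
because $\|\phi M_{a_k}\|\leq\int a_k\,d|\lambda|$ for a norm-preserving extension $\lambda$ of $\phi$.

Given $\gamma>0$, choose the partition and points $t_k\in K_0$ so that $|q_i-q_i(t_k)|\leq\gamma$ on the support of $a_k$, for all $i$ and $k$. Put $F_k=\sum_iq_i(t_k)E_i\in\E_1$. With $\phi$ and $\lambda$ as above,
$$
\|\phi(E-F_k)M_{a_k}\|\leq\gamma\sum_i\|E_i\|\int a_k\,d|\lambda|.
$$
Together with \eqref{additive}, this gives
$$
\Big|\,\|T_sE\|-\sum_k\|T_sF_kM_{a_k}\|\,\Big|\leq\gamma\|T\|\sum_i\|E_i\|\qquad(s\in S).
$$

The functions $s\mapsto\|T_sF_kM_{a_k}\|$ and $s\mapsto\|T_sF_kM_{1-a_k}\|$ are lower semicontinuous. By \eqref{additive}, their sum is $\|T_sF_k\|$, which is continuous at $s_0$. So both are continuous at $s_0$. Hence $s\mapsto\|T_sE\|$ is a uniform limit of functions that are continuous at $s_0$.
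\end{proof}

We now need two published results. The first is the sharp scalar Bishop--Phelps--Bollob\'as theorem. The second is the Urysohn lemma of Cascales, Guirao and Kadets.

\begin{itemize}
\item[(A)] \cite[Corollary~2.4]{CKM}. Let $X$ be a Banach space, $0<\eps\leq1$, $f\in B_X$ and $\phi\in B_{X^*}$. If $|\phi(f)|>1-\eps^2/2$, then there are $g\in X$ and $\psi\in X^*$ with $\|g\|=\|\psi\|=|\psi(g)|=1$, $\|g-f\|<\eps$ and $\|\psi-\phi\|<\eps$.
\item[(B)] \cite[Lemma~2.5]{CGK}. Let $B$ be a uniform algebra on its Shilov boundary $S$. Let $U\subset S$ be nonempty and open, and let $0<\kappa<1$. Then there are $p\in B$ and $s_1\in U$ such that $p(s_1)=1$, $|p|<\kappa$ off $U$, and $|p|+(1-\kappa)|1-p|\leq1$ on $S$.
\end{itemize}

The next lemma is our version of the defect reduction in \cite[Lemma~1.3]{GMR}. It makes the defect arbitrarily small in one step. The gluing formula in its proof is adapted from \cite{CGK}.

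\begin{lemma}\label{defect}
Let $X$ be admissible and let $Y$ be a closed ideal of a uniform algebra $B$. Let $0<\eps\leq1$ and $\gamma>0$. Suppose that $T\in L(X,Y)$ and $f\in X$ satisfy $\|T\|\leq1$, $\|f\|\leq1$ and $\|Tf\|>1-\eps^2/2$. Then there are $T'\in L(X,Y)$ and $g\in X$ such that
$$
\|T'\|\leq1,\qquad\|g\|=1,\qquad\|T'g\|>1-\gamma,\qquad\|T'-T\|<\eps,\qquad\|g-f\|<\eps.
$$
\end{lemma}

\begin{proof}
Regard $B$ as an algebra on its Shilov boundary $S$. Choose a point $s_0$ as in Lemma~\ref{generic} with $|Tf(s_0)|>1-\eps^2/2$. Put $\phi=T_{s_0}$, and let $g$ and $\psi$ be given by (A).

The closure $W$ of $\{\phi E:E\in\E\}$ is an invariant subspace containing $\phi$. Let $P$ be the projection of Lemma~\ref{summand}. Then
$$
\|P\psi-\phi\|+\|\psi-P\psi\|=\|\psi-\phi\|<\eps\leq1,
$$
so $P\psi\neq0$. From $|\psi(g)|=1=\|P\psi\|+\|\psi-P\psi\|$ we get $|P\psi(g)|=\|P\psi\|$. Therefore $\psi_1=P\psi/\|P\psi\|\in W$ satisfies $|\psi_1(g)|=1$ and
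$$
\|\psi_1-\phi\|\leq(1-\|P\psi\|)+\|P\psi-\phi\|=\|\psi-\phi\|<\eps.
$$

Fix $\eps'$ with $\|\psi_1-\phi\|<\eps'<\eps$. Approximating $r\psi_1$, with $r<1$ close to $1$, we find $E\in\E$ such that
$$
\|\phi E\|<1,\qquad\|\phi(E-I)\|<\eps',\qquad|\phi(Eg)|>1-\gamma.
$$
Put $R=TE\in L(X,Y)$. By the choice of $s_0$, there is an open neighborhood $U$ of $s_0$ such that
\begin{equation}\label{local}
\|R_s\|<1,\qquad\|R_s-T_s\|<\eps',\qquad|Rg(s)|>1-\gamma\qquad(s\in U).
\end{equation}

Choose $\beta>0$ with $\eps'+3\beta<\eps$, and put $\kappa=\beta/(1+\|R\|)$. With $p$ and $s_1$ as in (B), define $T'\in L(X,Y)$ by
$$
T'x=p\,Rx+(1-\beta)(1-p)\,Tx.
$$
On $U$ we have $\|T'_s\|\leq|p(s)|+(1-\beta)|1-p(s)|\leq1$. Off $U$ we have $\|T'_s\|\leq\kappa\|R\|+(1-\beta)(1+\kappa)\leq1$. So $\|T'\|\leq1$. Next,
$$
T'_s-T_s=p(s)(R_s-T_s)-\beta(1-p(s))T_s.
$$
The norm of this functional is at most $\eps'+2\beta$ on $U$, and at most $3\beta$ off $U$. Hence $\|T'-T\|<\eps$. Finally, $T'g(s_1)=Rg(s_1)$, so $\|T'g\|>1-\gamma$ by \eqref{local}.
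\end{proof}

The last lemma is the obstruction behind our counterexamples. Let $\D$ be the open unit disc, let $\sigma$ be normalized arc length on the unit circle $\T$, and put
$$
J=\{g\in A(\D):g(0)=g(1)=0\}.
$$
The polynomials divisible by $z(1-z)$ are dense in $J$.

\begin{lemma}\label{rigidity}
Let $G\in A(\D)$ with $\|G\|\leq1$. Let $(h_n)$ and $(k_n)$ be bounded sequences in $\M(\overline\D)$ such that each $k_n$ is real, each $h_n$ annihilates $J$, and
$$
\inf_n\Big|\int(1-z)\,dh_n\Big|>0,\qquad\|Gh_n-k_n\|\to0,\qquad\|h_n-\overline Gk_n\|\to0.
$$
Then $G$ is constant.
\end{lemma}

\begin{proof}
Along a subsequence, $h_n\to h$ and $k_n\to k$ in the weak-star topology. Then $h$ annihilates $J$, the measure $Gh=k$ is real, and $(1-|G|^2)h=0$. Suppose that $G$ is not constant. Then $|G|<1$ on $\D$, so $h$ is carried by $\T$.

Put $\alpha=\int(1-z)\,dh\neq0$ and $\beta=\int z\,dh$. For every $g\in A(\D)$, the function $g-g(0)(1-z)-g(1)z$ belongs to $J$. So $h-\alpha\sigma-\beta\delta_1$ annihilates $A(\D)$. By the F.\ and M.\ Riesz theorem,
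$$
h=H\sigma+\beta\delta_1,\qquad H\in H^1,\quad H(0)=\alpha.
$$
Since $H\neq0$ almost everywhere, $|G|=1$ almost everywhere on $\T$. The function $GH\in H^1$ has real boundary values, so it equals a constant $c\neq0$. Then $\overline G=H/c\in H^1$, which forces $G$ to be constant. This is a contradiction.
\end{proof}

\section*{Main results}

The conclusion of part (a) below is the Bishop--Phelps--Bollob\'as property of \cite{AAGM}, with modulus $\eps^2/2$. For $X=C(K)$ and $Y=C(S)$ it improves the main theorems of \cite{GMR} and \cite{DR}; the parameters chosen in \cite{DR} give a modulus of order $\eps^4$. The value $\eps^2/2$ was known for arbitrary $X$ when $Y=C(S)$ with $S$ extremally disconnected \cite{ADLM}, and for real Asplund operators into $C(S)$ \cite{CCX}. Asplund operators into $C_0(L)$ and into uniform algebras were treated earlier in \cite{ACK,CGK}. The example in part (b) adapts \cite[Example~2.5]{CKM}, as does \cite{ADLM}.

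\begin{theorem}\label{main}
Let $0<\eps\leq1$.
\begin{itemize}
\item[(a)] Let $X$ be an admissible space, and let $Y$ be a uniform algebra or a closed ideal of one. If $T\in L(X,Y)$ and $f\in X$ satisfy
$$
\|T\|\leq1,\qquad\|f\|\leq1,\qquad\|Tf\|>1-\frac{\eps^2}{2},
$$
then there are $T'\in L(X,Y)$ and $g\in X$ such that
$$
\|T'\|=\|g\|=\|T'g\|=1,\qquad\|T'-T\|<\eps,\qquad\|g-f\|<\eps.
$$
In particular, $\overline{NA(X,Y)}=L(X,Y)$.
\item[(b)] If $X$ and $Y$ are any uniform algebras and $\dim X>1$, then there are norm-one $T$ and $f$ with $\|Tf\|=1-\eps^2/2$ for which no such $T'$ and $g$ exist.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose $0<\eps_0<\eps$ with $\|Tf\|>1-\eps_0^2/2$. Then choose $\eps_n>0$, $n\geq1$, with $\sum_{n\geq0}\eps_n<\eps$. Starting from $T^{(0)}=T$ and $f_0=f$, apply Lemma~\ref{defect} repeatedly, with $\eps_n$ in place of $\eps$ and $\gamma=\eps_{n+1}^2/2$. We obtain operators $T^{(n)}$ and vectors $f_n$, all of norm at most one, such that
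$$
\|T^{(n)}f_n\|>1-\frac{\eps_n^2}{2},\qquad\|T^{(n+1)}-T^{(n)}\|<\eps_n,\qquad\|f_{n+1}-f_n\|<\eps_n.
$$
Both sequences converge, and their limits $T'$ and $g$ have the required properties. Density follows by normalizing a nonzero operator and choosing a point at which it almost attains its norm.

(b) The Choquet boundary of $X$ contains two distinct points $t_1$ and $t_2$. For each neighborhood $V$ of $t_i$ there is $u\in X$ with $u(t_i)=\|u\|=1$ and $|u|<1/2$ off $V$ (see \cite[Chapter~II]{Gam}). Integrating powers of such functions shows that a measure annihilating $X$ has no atom at $t_2$. Take such a function $u$ for $t_1$, with $t_2\notin V$, and compose it with a suitable automorphism of the disc fixing $1$. This gives $f\in X$ with $\|f\|=f(t_1)=1$ and $f(t_2)=1-\eps$. Put
$$
\mu=\Big(1-\frac\eps2\Big)\delta_{t_1}+\frac\eps2\,\delta_{t_2},\qquad Tx=\Big(\int x\,d\mu\Big)\,1.
$$
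Then $\|T\|=1$ and $\|Tf\|=1-\eps^2/2$.

Suppose that $\|T'\|=\|g\|=|T'g(s)|=1$ for some point $s$, and that $\|g-f\|<\eps$. Let $\nu$ and $\rho$ be norm-preserving extensions of $T'_s$ and $T'_s-T_s$, respectively. Since $|g(t_2)|<1$, the measure $\nu$ has no atom at $t_2$. Since $\nu-\mu-\rho$ annihilates $X$, it follows that $\rho(\{t_2\})=-\eps/2$. Therefore
$$
1=\|T'_s\|\leq\|\rho+\mu\|\leq\Big(\|\rho\|-\frac\eps2\Big)+\Big(1-\frac\eps2\Big).
$$
Hence $\|T'-T\|\geq\|\rho\|\geq\eps$.
\end{proof}

The proof of (a) also works for real spaces $X=C_0(L)$ and $Y=C_0(L')$, with an ordinary Urysohn function in place of (B). So the modulus $\eps^2/2$ is valid in the setting of \cite{ABC} as well.

A uniform algebra with $n$ generators is isometric to $P(Q)$ for a compact set $Q\subset\C^n$. By Lemma~\ref{examples}, Theorem~\ref{main} therefore covers every singly generated uniform algebra. The next theorem shows that this is the largest possible number of generators, even for density alone. Part (a) uses Wiener's device of recovering an atom from Ces\`aro means. Part (b) uses the binary map of the Cantor set onto $[0,1]$, a classical example of a map without an averaging operator.

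\begin{theorem}\label{counter}
In each of the following cases there is an operator $T:P(Q)\to Y$ of norm one whose distance from $NA(P(Q),Y)$ is at least $1/20$.
\begin{itemize}
\item[(a)] $Y=A(\D)$ and
$$
Q=(\Gamma\times\overline\D)\cup(\overline\D\times\{0,1\})\subset\C^2,\qquad\Gamma=\{w\in\T:\re w\geq0\}.
$$
\item[(b)] $Y=C[0,1]$ and $Q$ is a suitable compact subset of $\C^3$.
\end{itemize}
\end{theorem}

\begin{proof}
We use two elementary facts. First, automorphisms of the disc show that
\begin{equation}\label{parts}
\sup\Big\{\tfrac12|g(0)-g(1)|:g\in A(\D),\ \|g\|\leq1\Big\}=1.
\end{equation}
Second, if $F$ is continuous with $\|F\|\leq1$ and $\nu$ is a measure with $\|\nu\|\leq M$, then
\begin{equation}\label{phase}
\big\|F\nu-|\nu|\big\|=\big\|\nu-\overline F|\nu|\big\|\leq\Big(2M\Big(M-\re\int F\,d\nu\Big)\Big)^{1/2}.
\end{equation}
As in \cite{GMR}, this follows from the polar decomposition $\nu=\theta|\nu|$, the inequality $|1-F\theta|^2\leq2(1-\re F\theta)$, and the Cauchy--Schwarz inequality.

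In each case we define $T$ with $\|T\|=1$. We then suppose that $T'$ attains its norm and that $\delta:=\|T'-T\|<1/20$. Put $M=\|T'\|$, so that $|M-1|\leq\delta$. Choose $F$ of norm one, and a point $s_0$ of $\T$ or of $[0,1]$ respectively, such that $T'F(s_0)=M$. Then
\begin{equation}\label{large}
|TF(s_0)|\geq1-2\delta>\frac9{10}.
\end{equation}
For each $s$, choose a measure $\nu_s$ that represents $T'_s$ and has norm at most $M$.

\medskip\noindent
\textbf{Case (a).} Denote the coordinates by $(w,z)$ and define
$$
Tx(w)=\frac{1+w}{2}\cdot\frac{x(w,0)-x(w,1)}{2}\qquad(x\in P(Q)).
$$
By \eqref{parts}, $\|T\|=1$. By \eqref{large}, $|1+s_0|/2>9/10$, so $s_0$ is an interior point of the arc $\Gamma$. Also by \eqref{large}, the function $G=F(s_0,\cdot)\in A(\D)$ is not constant.

For $s\in\T$, let $\rho_s\in\M(\overline\D)$ be the image of $1_{\{w=s\}}\nu_s$ under the coordinate $z$. The polynomials
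$$
e_N(w)=\frac1N\sum_{n=1}^N(\overline sw)^n
$$
have modulus at most one on $\overline\D$ and converge pointwise there to $1_{\{s\}}$. Hence $\int(1-z)\,d\rho_s=\lim_NT'\big(e_N(1-z)\big)(s)$. Since $T\big(e_N(1-z)\big)(s)=(1+s)/4$, we obtain
\begin{equation}\label{nonzero}
\Big|\int(1-z)\,d\rho_s\Big|\geq\frac{|1+s|}{4}-2\delta>\frac14\qquad\text{for $s$ near $s_0$}.
\end{equation}

We claim that $\rho_s$ annihilates $J$ for almost every $s\in\T$. Let $g\in J$. By Runge's theorem, $\overline w^{\,n}=w^{-n}$ is a uniform limit of polynomials on $\Gamma$. As $g(z)$ vanishes on $\overline\D\times\{0,1\}$, the function $\overline w^{\,n}g(z)$ belongs to $P(Q)$. Using $\overline{e_N}$ instead of $e_N$, we get, for every $s\in\T$,
$$
\int g\,d\rho_s=\lim_Nu_N(s),\qquad u_N(s)=\frac1N\sum_{n=1}^Ns^n\,T'(\overline w^{\,n}g)(s).
$$
The functions $u_N$ are bounded by $M\|g\|$. Since $T'$ takes values in $A(\D)$, the $m$-th Fourier coefficient of the $n$-th summand is zero when $n>m$. So $|\widehat u_N(m)|\leq|m|M\|g\|/N$. By dominated convergence, all Fourier coefficients of $\lim_Nu_N$ vanish, and this limit is zero almost everywhere. As $J$ is separable, the claim follows.

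Choose $s_n\to s_0$ in $\Gamma$ such that $h_n:=\rho_{s_n}$ annihilates $J$ and satisfies \eqref{nonzero}. Let $k_n$ be the image of $1_{\{w=s_n\}}|\nu_{s_n}|$ under $z$. We have $\int F\,d\nu_{s_n}\to M$, and $F(s_n,\cdot)\to G$ uniformly. So \eqref{phase} gives $\|Gh_n-k_n\|\to0$ and $\|h_n-\overline Gk_n\|\to0$. By Lemma~\ref{rigidity}, $G$ is constant, which is a contradiction.

\medskip\noindent
\textbf{Case (b).} Let $L=\{0,1\}^{\mathbb N}$, and put $\pi(t)=\sum_kt_k2^{-k}$ and $c(t)=\sum_kt_k3^{-k}$. Let $A$ be the closed unital subalgebra of $C(L\times\overline\D)$ generated by
$$
\pi(t),\qquad z,\qquad c(t)\,z(1-z).
$$
It is isometric to $P(Q)$, where $Q\subset\C^3$ is the joint range of these three functions. We work with $A$, and take the measures $\nu_s$ on $L\times\overline\D$.

The fibers of $\pi$ have at most two points, and $c$ is injective. Using partitions of unity on $[0,1]$, one sees that the functions $b_1\circ\pi+c\cdot(b_2\circ\pi)$, with $b_1,b_2\in C[0,1]$, are dense in $C(L)$. Consequently,
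\begin{equation}\label{module}
a(t)g(z)\in A\qquad(a\in C(L),\ g\in J).
\end{equation}

For $x\in A$, the values $x(t,0)$ and $x(t,1)$ depend only on $\pi(t)$. So the formula
$$
Tx(\pi(t))=\frac{x(t,0)-x(t,1)}{2}
$$
defines an operator $T:A\to C[0,1]$, and $\|T\|=1$ by \eqref{parts}. Fix $t^*\in\pi^{-1}(s_0)$. By \eqref{large}, $G=F(t^*,\cdot)\in A(\D)$ is not constant.

For $i=0,1$, let $C_n^i$ be the clopen set of those $t\in L$ that agree with $t^*$ in the first $n$ digits and have $t_{n+1}=i$. Let $I_n^i$ be the interval $\pi(C_n^i)$ without its endpoints. Then $\pi^{-1}(I_n^i)\subset C_n^i$. The intervals $I_n^0$ and $I_n^1$ have a common endpoint $r_n$, and $r_n\to s_0$.

Let $s\in I_n^i$. Choose a continuous function $b:[0,1]\to[0,1]$ supported in $I_n^i$ with $b(s)=1$. For every $g\in A(\D)$,
\begin{equation}\label{test}
\Big|\int(b\circ\pi)\,g\,d\nu_s-\frac{g(0)-g(1)}{2}\Big|\leq\delta\|g\|.
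\end{equation}
By \eqref{parts}, this gives $\int b\circ\pi\,d|\nu_s|\geq1-\delta$, and hence
$$
\int(1-b\circ\pi)\,d|\nu_s|\leq2\delta.
$$
Now put $g_0=(1-z)/2$ and $\chi_n=1_{C_n^1}$. If $i=1$, then $0\leq\chi_n-b\circ\pi\leq1-b\circ\pi$. If $i=0$, then $0\leq\chi_n\leq1-b\circ\pi$. Using \eqref{test} in the first case, we obtain
\begin{equation}\label{twosides}
\Big|\int\chi_ng_0\,d\nu_s-\frac14\Big|\leq3\delta\quad(s\in I_n^1),\qquad
\Big|\int\chi_ng_0\,d\nu_s\Big|\leq2\delta\quad(s\in I_n^0).
\end{equation}

Let $\lambda_n^i$ be a weak-star cluster point of $\nu_s$ as $s\to r_n$ within $I_n^i$. Both $\lambda_n^0$ and $\lambda_n^1$ represent $T'_{r_n}$ and have norm at most $M$. Let $h_n$ and $k_n$ be the images under $z$ of
$$
\chi_n(\lambda_n^1-\lambda_n^0)\qquad\text{and}\qquad\chi_n(|\lambda_n^1|-|\lambda_n^0|),
$$
respectively. Since $\lambda_n^1-\lambda_n^0$ annihilates $A$, \eqref{module} shows that $h_n$ annihilates $J$. By \eqref{twosides},
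$$
\Big|\int g_0\,dh_n\Big|\geq\frac14-5\delta>0.
$$
Finally, $\int F\,d\lambda_n^i=T'F(r_n)\to M$, and $\sup_{t\in C_n^1}\|F(t,\cdot)-G\|\to0$. So \eqref{phase} gives $\|Gh_n-k_n\|\to0$ and $\|h_n-\overline Gk_n\|\to0$. By Lemma~\ref{rigidity}, $G$ is constant. This contradiction completes the proof.
\end{proof}

By Theorems~\ref{main} and~\ref{counter}, the set $NA(P(Q),B)$ is dense for all compact sets $Q\subset\C^n$ and all uniform algebras $B$ if and only if $n=1$. When the range is required to be a $C(S)$-space, we do not know whether a counterexample with two generators exists. We also do not characterize the individual uniform algebras for which density holds; in particular, our method does not decide the case of the domain $H^\infty$.

\end{document}
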